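\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}

\title{Selling Information via Hidden Payments:\\
A Short Proof of the Theorem of Babaioff, Kleinberg and Paes Leme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data provider who sells information to a privately informed buyer may
interleave messages and payments in many ways. Babaioff, Kleinberg and Paes
Leme proved that one round suffices if the buyer is committed or the two
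parties' signals are independent, and that revenue can then be optimized in
polynomial time using few signals. The hard case is that of correlated
signals, where the price itself carries information. Earlier algorithms handle
it by dualizing an exponentially large linear program, or by repairing the
solution of a relaxed program in a separate analysis.

We give a short proof that needs neither. We first let the seller charge an
amount that depends on her information and that the buyer cannot see. This is
one small linear program. We then make the payment visible: with probability
$\epsilon$ the seller discloses everything, and she collects money only in that
event. All incentive constraints are preserved, and the revenue is multiplied
by exactly $1-\epsilon$.
\end{abstract}

\section{Introduction}

Firms that collect data about web users sell it to advertisers, who use it to
decide what to display. A travel agency, for instance, must choose between an
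ad for a ski trip and an ad for a beach holiday, and a data provider may know
which of the two the visitor has been reading about. The agency has records of
its own, which the provider cannot see. What should the provider disclose, and
what should she charge?

Babaioff, Kleinberg and Paes Leme~\cite{BKP} formalized this question. The
seller observes $\omega$, the buyer observes his type $\theta$, and they
exchange messages and money according to a protocol chosen by the seller. The
buyer then picks an action from a set $A$. A \emph{committed} buyer may lie but
must finish the protocol, while an \emph{uncommitted} buyer may also walk away.

When $\omega$ and $\theta$ are correlated, the seller gains by letting the price
depend on $\omega$, because different types then expect to pay different
amounts. But such a price tells the buyer something about $\omega$, so pricing
and disclosure are entangled. Our point is that the two can be separated at
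arbitrarily small cost, after which the correlated case is as easy as the
independent one.

\xhdr{Our results}
We prove both parts of the main result of~\cite{BKP}, their Theorems~1.1
and~1.2. Let $m$ and $n$ be the numbers of values of $\omega$ and $\theta$, and
let $R$ be the supremum of the revenue over all mechanisms.

\begin{theorem}\label{thm:one}
Suppose that the buyer is committed, or that $\omega$ and $\theta$ are
independent. Then the revenue of any mechanism is also obtained by a mechanism
consisting of one report of the buyer's type, one signal from the seller and
one payment, in which a truthful report is optimal.
\end{theorem}

\begin{theorem}\label{thm:two}
In both cases $R$ can be computed in polynomial time. Moreover:
\begin{enumerate}
\item[(i)] If $\omega$ and $\theta$ are independent, a one-round mechanism with
revenue $R$ and at most $m+n-1$ signals per report can be computed in
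polynomial time.
\item[(ii)] If the buyer is committed, a one-round mechanism with revenue at
least $(1-\epsilon)R$ and at most $m+n$ signals per report can be computed in
time polynomial in the input length and $\log(1/\epsilon)$.
\end{enumerate}
\end{theorem}

The input lists the prior and the rewards as rational numbers. Thus the
bound $\mathrm{poly}(m,n)$ of~\cite{BKP} holds when $|A|$ is polynomially
bounded, as their proof also assumes. Appendix~\ref{app:oracle} shows that a
best-response oracle cannot replace this assumption.

The factor $1-\epsilon$ is absent from the statement in~\cite{BKP} but present
in its proof (their Appendix~C). It is unavoidable, since an optimal mechanism
need not exist (Example~\ref{ex:sup}). As a supplement, we compute an exactly
optimal mechanism whenever one does exist (Proposition~\ref{prop:exact}).

The two theorems follow from four short lemmas. The only outside result is that
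a rational linear program can be solved in polynomial time, and that an optimal
vertex can be found if the feasible region is a nonempty
polytope~\cite{Schrijver}.

\xhdr{Related work}
Babaioff, Kleinberg and Paes Leme~\cite{BKP} write a linear program over
posterior beliefs, reduce it to exponentially many posteriors, and solve its
dual with a separation oracle that is itself a convex program. For correlated
signals they derive a second program, linearize it by a change of variables,
and undo that change with two perturbation lemmas. We need none of these steps.
We do keep their imitation argument for Theorem~\ref{thm:one}, which was already
short, and their idea of bounding the number of signals by passing to a vertex.

Using action recommendations as signals goes back to Myerson~\cite{Myerson}, and
Bergemann, Bonatti and Smolin~\cite{BBS} apply it to the sale of information.
Closest to our work is that of Chen, Xu and Zheng~\cite{CXZ}, who obtain linear
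programs of polynomial size when both parties have budgets. Cai and
Velegkas~\cite{CV} give such a program for prices that do not depend on
$\omega$. Our program is theirs with each price replaced by a vector, so for
independent signals we claim no new idea. For correlated signals, Chen, Xu and
Zheng start from an exponentially large program, dualize it, eliminate
variables, dualize again, and show that two extreme prices suffice. To deduce
Theorem~\ref{thm:two}(ii) from this, one must still bound the budgets that
near-optimal revenue requires. Gan, Han, Wu and Xu~\cite{GHWX} treat information
pricing within a general principal-agent model. Their change of variables gives
a feasible region that need not be closed, and they analyze the irregular
instances separately. For the present problem, one identity
(Lemma~\ref{lem:lottery}) replaces both routes.

Screening by payments that depend on a correlated signal is due to Cr\'emer and
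McLean~\cite{CM}. The full-surplus mechanism of~\cite{BKP} applies it by
revealing $\omega$ and charging a function of $\omega$. We do the same, but with
small probability and a correspondingly larger charge, a device familiar from
random enforcement~\cite{Becker}. We are not aware of an earlier use of it to
separate pricing from disclosure.

\section{Setting: Protocols and Menus}

The sets $\Omega$, $\Theta$ and $A$ are finite, with $|\Omega|=m$ and
$|\Theta|=n$. The pair $(\omega,\theta)$ has a commonly known distribution
$\mu$, and action $a$ earns the buyer $u(\theta,\omega,a)$. Every type has
probability $\mu(\theta)>0$, and we write
$p_\theta=\mu(\cdot\mid\theta)\in\R^\Omega$ for his belief. The all-ones vector
in $\R^\Omega$ is $\one$, and the unit vectors are $e_\omega$.

\subsection{Interactive Protocols}

We recall the model of~\cite{BKP}. A \emph{protocol} is a finite rooted tree
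with three kinds of internal nodes. At a seller node, a child is drawn from a
prescribed distribution that depends on $\omega$. At a buyer node, the buyer
chooses a child, possibly at random. At a transfer node, he pays a prescribed
amount, possibly negative, and moves to the only child. A committed buyer
continues to a leaf. An uncommitted buyer may stop at a buyer node, or at a
transfer node before paying. He then takes the best action given his type and
the node reached. His utility is his expected reward minus his expected total
payment.

A \emph{mechanism} is a protocol together with an optimal strategy for each
type, such that each type does at least as well as by acting on $\theta$ alone.
Its \emph{revenue} is the expected total payment. We use two one-round formats,
both of which begin with a truthful report of $\theta$. In a \emph{Pricing
Mappings Mechanism} the buyer pays a price determined by his report and then
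receives a signal. In a \emph{Pricing Outcomes Mechanism} he receives a signal
and then pays a price determined by the report and the signal.

\subsection{Menus with Hidden Payments}

Describe a signal $s$ by the vector $x_s\in\R_+^\Omega$ with
$x_s(\omega)=\Pr[s\mid\omega]$. An \emph{experiment} is a finite family $(x_s)$
of nonnegative vectors with $\sum_s x_s=\one$. A buyer of type $\theta$ who
observes it and acts optimally earns $\sum_s v_\theta(x_s)$, where
\[
v_\theta(x)=\max_{a\in A}\ip{w_{\theta,a}}{x},
\qquad w_{\theta,a}(\omega)=p_\theta(\omega)\,u(\theta,\omega,a).
\]
Without information he earns $v_\theta(\one)$. As a maximum of linear functions,
$v_\theta$ satisfies
\begin{equation}\label{eq:sub}
v_\theta(x+y)\le v_\theta(x)+v_\theta(y),
\qquad v_\theta(\lambda x)=\lambda v_\theta(x)\quad(\lambda\ge0).
\end{equation}

\begin{defn}[Contracts and menus]
A \emph{contract} $C$ is an experiment $(x_s)$ together with a vector
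$t\in\R^\Omega$. Its utility to type $\theta$ is
\[
U_\theta(C)=\sum_s v_\theta(x_s)-\ip{p_\theta}{t}.
\]
A \emph{menu} has one contract $C_\theta$, with payment vector $t_\theta$, for
each type. Its revenue is $\sum_\theta\mu(\theta)\ip{p_\theta}{t_\theta}$. It is
\emph{valid} if, for all $\theta$ and $\theta'$,
\[
U_\theta(C_\theta)\ge v_\theta(\one)\quad\text{(IR)},\qquad
U_\theta(C_\theta)\ge U_\theta(C_{\theta'})\quad\text{(IC)}.
\]
A contract is \emph{priced} if it comes with real prices $c_s$ such that
$t=\sum_s c_sx_s$. It is \emph{flat} if these prices all equal one number $c$,
so that $t=c\one$. A menu is priced, or flat, if all its contracts are.
\end{defn}

In a general contract the buyer pays $t(\omega)$ without seeing the amount
before he acts. The model does not allow this. Priced contracts capture
exactly what it does allow.

\begin{lemma}[Mechanisms and priced menus]\label{lem:menus}
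\leavevmode
\begin{enumerate}
\item[(a)] A valid priced menu yields a Pricing Outcomes Mechanism for
committed buyers. A valid flat menu yields a Pricing Mappings Mechanism for
committed or uncommitted buyers.
\item[(b)] Every mechanism, for either kind of buyer, yields a valid priced menu.
\end{enumerate}
In each case the revenue is unchanged.
\end{lemma}

\begin{proof}
(a) On report $\theta'$, draw $s$ from the experiment of $C_{\theta'}$, send it,
and charge $c_s$. Type $\theta$ obtains $U_\theta(C_{\theta'})$, so by (IC) and
(IR) he reports truthfully and participates. A flat price can be charged before
$s$ is sent. A buyer who stops has then learned nothing and obtains
$v_\theta(\one)$, which is no improvement.

(b) Run the protocol with the strategy of type $\theta'$. Let $x_s(\omega)$ be
the probability, given $\omega$, of ending at node $s$, and let $c_s$ be the
total paid on the way there. This defines a priced contract $C_{\theta'}$. The
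seller's moves depend only on $\omega$, so these probabilities are the same
whichever type is actually playing. Hence type $\theta$ obtains
$U_\theta(C_{\theta'})$ by imitating $\theta'$. Optimality of his own strategy
gives (IC), and his willingness to participate gives (IR).
\end{proof}

\section{Independent signals}

\begin{proof}[Proof of Theorem~\ref{thm:one} for independent signals]
All types have the same belief $p$. Replacing each payment vector $t$ by
$\ip{p}{t}\one$ therefore makes any menu flat without changing utilities or
revenue. Apply Lemma~\ref{lem:menus}(b), flatten the menu, and apply
Lemma~\ref{lem:menus}(a).
\end{proof}

The next two lemmas do not assume independence, and we use them again in
Section~\ref{sec:corr}.

\xhdr{Computing the Best Menu}
We index signals by the action they recommend. The variables are
$x_{\theta,a}\in\R_+^\Omega$ and $t_\theta\in\R^\Omega$.
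\[
\begin{aligned}
\mathbf{LP:}\quad\max\ &\textstyle\sum_\theta\mu(\theta)\ip{p_\theta}{t_\theta}
\quad\text{subject to}\\
&\textstyle\sum_a\ip{w_{\theta,a}}{x_{\theta,a}}-\ip{p_\theta}{t_\theta}
 \ge v_\theta(\one) &&\forall\theta,\\
&\textstyle\sum_a\ip{w_{\theta,a}}{x_{\theta,a}}-\ip{p_\theta}{t_\theta}
 \ge\sum_a v_\theta(x_{\theta',a})-\ip{p_\theta}{t_{\theta'}}
 &&\forall\theta\ne\theta',\\
&\textstyle\sum_a x_{\theta,a}=\one &&\forall\theta.
\end{aligned}
\]
To make this a linear program of polynomial size, replace each
$v_\theta(x_{\theta',a})$ by a variable constrained to be at least
$\ip{w_{\theta,b}}{x_{\theta',a}}$ for all $b\in A$. The program is feasible:
recommend to each type his best uninformed action, free of charge. It is
bounded by its first constraint. Let $R^*\ge0$ be its value.

\begin{lemma}[Recommendations]\label{lem:lp}
Every feasible solution of $\mathbf{LP}$ is a valid menu, and no valid menu has
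revenue above $R^*$. In particular $R\le R^*$.
\end{lemma}

\begin{proof}
The left side of the two inequalities is at most $U_\theta(C_\theta)$, so a
feasible solution is valid. Conversely, take a valid menu and keep its payment
vectors. Label each signal of $C_\theta$ by an action attaining
$v_\theta(x_s)$, and let $x_{\theta,a}$ be the sum of the vectors labeled $a$.
The left side now equals the original $U_\theta(C_\theta)$. By~\eqref{eq:sub},
the right side of the second inequality is at most the original
$U_\theta(C_{\theta'})$. So we have a feasible solution with the same revenue.
The last claim follows from Lemma~\ref{lem:menus}(b).
\end{proof}

\xhdr{Using Few Signals}
A solution of $\mathbf{LP}$ may use $|A|$ signals per contract. Rescaling the
signals removes the dependence on $|A|$.

\begin{lemma}[Rescaling]\label{lem:few}
A valid priced menu can be turned in polynomial time into one with the same
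revenue and at most $m+n$ signals per contract. A flat menu stays flat and ends
with at most $m+n-1$ signals per contract.
\end{lemma}

\begin{proof}
Treat the contracts one at a time. Let $C_\theta$ have signals $x_s\ne0$ and
prices $c_s$, and put $f_\tau(s)=v_\tau(x_s)-c_s\ip{p_\tau}{x_s}$ for
$\tau\in\Theta$. If $\lambda\ge0$ and $\sum_s\lambda_sx_s=\one$, the signals
$\lambda_sx_s$ with prices $c_s$ form a contract, whose utility to $\tau$ is
$\sum_s\lambda_sf_\tau(s)$ by~\eqref{eq:sub}. Maximize its utility to $\theta$
over $\lambda\ge0$, requiring the $m+(n-1)+1$ numbers
\[
\sum_s\lambda_sx_s(\omega)\ \ (\omega\in\Omega),\qquad
\sum_s\lambda_sf_\tau(s)\ \ (\tau\ne\theta),\qquad
\sum_s\lambda_sc_s\ip{p_\theta}{x_s}
\]
to keep the values they have when every $\lambda_s=1$. The feasible region is
nonempty and bounded. An optimal vertex has at most as many nonzero coordinates
as there are equations. The resulting contract is at least as good for
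$\theta$, equally good for every other type, and collects the same expected
payment from $\theta$. Thus validity and revenue are preserved. If all $c_s$ are
equal, the last equation follows from the first $m$ and can be dropped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two} for independent signals]
Solve $\mathbf{LP}$, flatten the menu, and apply Lemmas~\ref{lem:few}
and~\ref{lem:menus}(a). The mechanism has revenue $R^*$, which is optimal by
Lemma~\ref{lem:lp}.
\end{proof}

\section{Correlated signals and committed buyers}\label{sec:corr}

For committed buyers, Theorem~\ref{thm:one} is Lemma~\ref{lem:menus}(b)
followed by Lemma~\ref{lem:menus}(a). For Theorem~\ref{thm:two}, the only
obstacle is that the menu found by $\mathbf{LP}$ need not be priced.

\subsection{Making the Payment Visible}

\begin{lemma}[Rare disclosure]\label{lem:lottery}
For $0<\epsilon<1$, a valid menu with revenue $r$ can be turned into a valid
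priced menu with revenue $(1-\epsilon)r$.
\end{lemma}

\begin{proof}
Replace each contract $C=((x_s),t)$ by the following contract $C'$. With
probability $1-\epsilon$, run the experiment of $C$ for free. With probability
$\epsilon$, reveal $\omega$ and charge $(1-\epsilon)t(\omega)/\epsilon$. This is
a priced contract with signals $(1-\epsilon)x_s$ and $\epsilon e_\omega$, and
its payment vector is $(1-\epsilon)t$. By~\eqref{eq:sub},
\[
U_\theta(C')=(1-\epsilon)\,U_\theta(C)+\epsilon\sum_\omega v_\theta(e_\omega).
\]
The last term does not depend on $C$, so (IC) is preserved. It is at least
$\epsilon v_\theta(\one)$, so (IR) is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two} for committed buyers]
Round $\epsilon$ down to a power of $1/2$. Solve $\mathbf{LP}$ and apply
Lemmas~\ref{lem:lottery}, \ref{lem:few} and~\ref{lem:menus}(a), in this order.
Within the stated time we obtain a Pricing Outcomes Mechanism with revenue
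$(1-\epsilon)R^*$ and at most $m+n$ signals per report. Since $\epsilon$ is
arbitrary and $R\le R^*$, we have $R=R^*$.
\end{proof}

Both theorems are now proved. The remainder of the paper concerns the limits of
their statements.

\subsection{Attaining the Supremum}

\begin{example}\label{ex:sup}
Let $\omega=(\omega_1,\omega_2)\in\{0,1\}^2$, with three equally likely types.
Given type 1 or 2, $\omega$ is uniform. Given type 3, $\omega_1$ is uniform and
$\omega_2=1$. The buyer guesses both bits. Type 1 earns $2$ for a correct first
bit, type 2 earns $2$ for each correct bit, and type 3 earns $4$ for a correct
first bit. Their gains from learning $\omega$ are $1$, $2$ and $2$, so
$R\le5/3$. Offer type 1 the bit $\omega_1$ with $t(\omega)=2\omega_2$, and offer
the others $\omega$ at the flat price $2$. Each type has net gain zero from his
own contract and at most zero from the other. The menu is valid, so $R=R^*=5/3$.

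If a mechanism attained $5/3$, so would a valid priced menu. In it every type
would gain as much as from full information and would pay all of that gain.
So the experiment of type 1 determines $\omega_1$ and costs him $1$. Type 2 has
the same belief, so he can buy it for $1$ and gain $1$ on the first bit. By (IC)
he gains nothing on the second. Each $x_s$ is supported on one value of
$\omega_1$, so this forces $x_s$ not to depend on $\omega_2$. Then
$t=\sum_sc_sx_s$ does not depend on $\omega_2$ either. Type 3 can therefore pay
$1$ for a gain of $2$, contradicting (IC).
\end{example}

\begin{proposition}\label{prop:exact}
For committed buyers one can decide in polynomial time whether some mechanism
has revenue $R$. If so, one can compute in polynomial time a Pricing Outcomes
Mechanism with revenue $R$ and at most $m+n$ signals per report.
\end{proposition}

The proof is in Appendix~\ref{app:exact}.

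\section{Open Problems}

\begin{enumerate}
\item \textbf{Uncommitted buyers.} Babaioff, Kleinberg and Paes Leme ask for
the optimal protocol when signals are correlated, the buyer is uncommitted and
the seller never pays him. Lemma~\ref{lem:lottery} does not apply, since it
charges after disclosure. Is there a comparably simple relaxation with the
correct value?
\item \textbf{Size of payments.} Our prices grow like $1/\epsilon$. Is there a
structural description of the instances in which bounded prices achieve $R$?
Proposition~\ref{prop:exact} gives only an algorithmic test.
\end{enumerate}

\appendix

\section{Proof omitted from Section~\ref{sec:corr}}\label{app:exact}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
We use the two-price format of~\cite{CXZ}. For $B>0$, form a linear system
$\mathcal S(B)$ from $\mathbf{LP}$ as follows. Replace each signal $a$ by two
signals $(a,\sigma)$, $\sigma=\pm1$, both recommending $a$. Substitute
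$t_\theta=B\sum_{a,\sigma}\sigma x_{\theta,a,\sigma}$, and require the objective
to equal $R$. A solution is a valid priced menu with revenue $R$, and
Lemmas~\ref{lem:few} and~\ref{lem:menus}(a) turn it into the desired mechanism.

Conversely, suppose that $R$ is attained. Take the priced menu given by
Lemma~\ref{lem:menus}(b), and let $B$ exceed every $|c_s|$. Split each $x_s$
into the two signals $\frac12(1+\sigma c_s/B)x_s$ with prices $\sigma B$. This
changes no payment vector and no utility. Now merge signals as in
Lemma~\ref{lem:lp}, keeping the two signs apart. The result solves
$\mathcal S(B)$. Thus $\mathcal S(B)$ is solvable for all large $B$.

It remains to say how large. Write $\mathcal S(B)$ as $M(B)y=b$, $y\ge0$, with
$N$ rows, where the entries of $(M(B)\mid b)$ are integer polynomials in $B$ of
degree at most one, with coefficients at most $K$ in absolute value. Both $N$
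and $\log K$ are polynomial in the input length. The system is solvable if and
only if it has a nonnegative basic solution. By Cramer's rule, this is
determined by the signs ($-$, $0$ or $+$) of the minors of $(M(B)\mid b)$. Each
minor is an integer polynomial with coefficients at most $H=N!\,(2K)^N$ in
absolute value. Unless it vanishes identically, its leading term dominates for
$B\ge H+1$. So solvability is the same for all $B\ge H+1$, and it suffices to
solve $\mathcal S(H+1)$, which has polynomial encoding length.
\end{proof}

\section{The dependence on the number of actions}\label{app:oracle}

Suppose that an algorithm may query entries of $u$, and may ask for a best
action of a given type under a given belief. We show that a deterministic
algorithm needs exponentially many queries to compute $R$, even for independent
signals.

\begin{example}
Let $\omega$ be uniform on $m=2k\ge4$ states, and let $\theta\in\{1,2\}$ be
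uniform and independent of $\omega$. The buyer may guess $\omega$, earning
$\theta$ if he is right. For each $k$-subset $S\subset\Omega$ there is also an
action $a_S$, which pays nothing in the base instance. Put $G=1-1/m$. Consider
a valid flat menu with prices $c_1,c_2$, in which the experiment of type 1
raises the probability of a correct guess by $g$. Then $c_1\le g$ by (IR) and
$c_2\le 2G-2g+c_1$ by (IC). Hence $R\le G$.

In variant $S$, action $a_S$ pays type 1 the amount $2/(m-1)$ if $\omega\in S$
and $-2/(m-1)$ otherwise. Learning whether $\omega\in S$ is now worth $1/(m-1)$
to type 1 and $2/m$ to type 2. Learning $\omega$ is still worth $G$ and $2G$.
Selling the former for $1/(m-1)$ and the latter for $2G-2/m+1/(m-1)$ is valid,
and has revenue $G+1/(m-1)-1/m>G$.

Let the oracle break ties in a fixed order, guesses first. Scale a queried
belief $q$ so that its largest entry is $1$. In variant $S$, action $a_S$ beats
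all guesses only if $q(S)-q(\Omega\setminus S)>k-\frac12$, that is, only if $q$
is within $\ell_1$-distance less than $\frac12$ of the indicator vector of $S$.
This holds for at most one $S$. So each query of either kind distinguishes the
base instance from at most one variant, and $\binom{m}{k}$ queries are needed.
\end{example}

\end{document}
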